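\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{thmintro}{Theorem}
\theoremstyle{definition}
\newtheorem{cond}[thmintro]{Conditions}
\renewcommand{\thethmintro}{\Alph{thmintro}}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\mf}{\mathfrak}
\newcommand{\mc}{\mathcal}
\newcommand{\on}{\text{ on }}
\newcommand{\res}{\operatorname{res}}
\newcommand{\Spec}{\operatorname{Spec}}

\begin{document}

\title[Smooth algebras without their topology]{Hochschild homology and Nil-groups of smooth algebras without their topology}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 16E40, 19D35; Secondary 13D03, 22E50, 26E10}

\begin{abstract}
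Let a finite group $G$ act on a nonsingular complex affine variety $\tilde V$, preserving a maximally totally real analytic submanifold $V$. Kazhdan and Solleveld showed that $C^\infty(V)^G$ is flat over $\mc O(\tilde V)^G$. We prove that this extension behaves like a regular morphism: all derived exterior powers of its cotangent complex are flat $\mc O(\tilde V)^G$-modules.

This yields a comparison theorem for Hochschild homology with uncompleted tensor products, valid for every algebra over $\mc O(\tilde V)^G$. We also prove that $K_n$-regularity passes from a finite type algebra to its smooth version. In particular the Harish-Chandra--Schwartz algebra of a reductive $p$-adic group is $K$-regular.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

Let $G$ be a finite group acting on a complex affine variety $\tilde V$ and on a submanifold $V$. We abbreviate
\[
\mc O=\mc O(\tilde V)^G,\qquad \mc C=C^\infty(V)^G ,
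\]
where smooth functions are complex valued. An $\mc O$-algebra $A$ (unital and associative, with $\mc O$ mapping to the centre) has a smooth version $\mc C\otimes_{\mc O}A$. Our aim is to compare these two algebras as abstract rings. We work under the following assumptions.

\begin{cond}\label{cond}
\begin{itemize}
\item[(i)] $\tilde V$ is nonsingular, and $V$ is a Zariski-dense real analytic submanifold,
\item[(ii)] $G$ acts algebraically on $\tilde V$ and stabilizes $V$,
\item[(iii)] $T_v(\tilde V)=T_v(V)\otimes_\R\C$ for every $v\in V$.
\end{itemize}
\end{cond}

Kazhdan and Solleveld \cite{KS} proved that $\mc C$ is flat over $\mc O$. For $A$ of finite type, that is, finitely generated as $\mc O$-module, they deduced that the Hochschild homology of the Fr\'echet algebra $\mc C\otimes_{\mc O}A$ is $\mc C\otimes_{\mc O}HH_*(A)$. Algebraic $K$-theory is tied to the Hochschild homology of the underlying abstract ring, and for that the formula fails. Already for $V=\R$ the K\"ahler differentials $d(e^x)$ and $e^xdx$ differ. We will show that such extra K\"ahler differentials account for the whole difference.

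\begin{thmintro}\label{thm:B}\textup{(see Theorem \ref{thm:reg})}\\
For every $p\geq0$, the derived exterior power $\bigwedge^p\mathbb L_{\mc C/\mc O}$ of the cotangent complex is concentrated in degree zero, and $\Omega^p_{\mc C/\mc O}$ is flat over $\mc O$.
\end{thmintro}

The case $p=0$ is the flatness theorem of \cite{KS}. From now on Hochschild homology is formed with algebraic tensor products.

\begin{thmintro}\label{thm:C}\textup{(see Theorem \ref{thm:HH})}\\
For every $\mc O$-algebra $A$ and every subfield $k\subset\C$, the natural map
\[
\Omega^*_{\mc C/k}\underset{\Omega^*_{\mc O/k}}{\otimes}HH_*(A/k)\longrightarrow HH_*(\mc C\otimes_{\mc O}A\,/k)
\]
is an isomorphism.
\end{thmintro}

No finiteness condition on $A$ is needed here. Our next result concerns algebraic $K$-theory, always taken nonconnective. Call a ring $A$ $K_n$-regular if $K_q(A)\cong K_q(A[z_1,\ldots,z_p])$ for all $p$ and all $q\leq n$, and $K$-regular if this holds for all $n$.

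\begin{thmintro}\label{thm:D}\textup{(see Theorem \ref{thm:nil})}\\
Let $A$ be a finite type $\mc O$-algebra whose localizations at the points of $V/G$ are $K_n$-regular. Then $\mc C\otimes_{\mc O}A$ is $K_n$-regular.
\end{thmintro}

This applies to the algebras that motivated \cite{KS}.

\begin{thmintro}\label{thm:E}\textup{(see Theorem \ref{thm:schwartz})}\\
The Harish-Chandra--Schwartz algebra of a reductive $p$-adic group is $K$-regular.
\end{thmintro}

The closest earlier results concern continuous functions. Corti\~nas and Thom \cite{CT}, completing work of Rosenberg and of Friedlander--Walker, proved that commutative $C^*$-algebras are $K$-regular and satisfy the algebraic Hochschild--Kostant--Rosenberg theorem; see also \cite{Aok}. Those proofs lift a continuous map into a singular variety to a resolution, after modifying the source. Smooth functions do not survive such modifications. Nor can one argue by approximation with smooth algebras, because the local rings of $\mc C$ have zero divisors.

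Most of our effort goes into the fibres of $\mc O\to\mc C$, which we reduce to the smooth functions on a torus. A nonzero Nil-class of a ring $\Lambda$ gives, for each $m$, a class over $\Lambda[t]$ with support in $t=0$ and of exact order $t^{m^2}$. In Section \ref{sec:crit} we show that $t^{O(m)}$ kills this class, provided that $\Lambda$ has a division property and that certain ideals have approximate roots. That argument uses Zariski--Riemann spaces as in \cite{Dah} and derived blow-ups as in \cite{KST}. The idea of bounding the torsion of Nil-groups occurs in \cite{KSaT}. We verify the two hypotheses in Sections \ref{sec:div} and \ref{sec:roots}, with $L^2$-estimates and with Fefferman's finiteness principle. The comparison theorems are proved in Section \ref{sec:comp}. We do not describe $\Omega^*_{\mc C/k}$ itself, and our results on projective modules are stable ones.

\section{A criterion for $K$-regularity}\label{sec:crit}

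All schemes are quasi-compact and quasi-separated over $\Q$. For a $\Q$-algebra or a (derived) scheme $X$, let $N(X)$ be the rationalized fibre of $K(X[z])\to K(X)$, $z\mapsto0$. For a $\Q$-algebra its homotopy groups $N_q(X)$ are the Nil-groups of Bass, since those are already rational. A central function $a$ acts on $N(X)$ by the substitution $[a]\colon z\mapsto az$, and $[0]=0$. Let $N(X\on t)$ be the fibre of $N(X)\to N(X[1/t])$, with boundary map $\res$. We use the following facts, for which see \cite{TT} and \cite[Chapter V]{Wei}.

\begin{itemize}
\item[(N1)] $N$ commutes with filtered colimits, satisfies Zariski descent and vanishes on regular rings. Moreover $N_q(X[1/a])=\varinjlim_{[a]}N_q(X)$, and $K_n$-regularity is a local property over the centre. A commutative $\Q$-algebra with $N_*=0$ is $K$-regular \cite[Theorem 0.1]{CHWW}.
\item[(N2)] If $t$ is a nonzerodivisor in $B$ and $B'$, and $B\to B'$ is an isomorphism modulo $t$, then $N(B\on t)\simeq N(B'\on t)$.
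\item[(N3)] Let $t$ be a nonzerodivisor on $X$. Let $\pi\colon Y\to X$ be projective and perfect, and an isomorphism over $X[1/t]$. Then $N_q(X\on t)\to N_q(Y\on t)$ is injective. Indeed $\pi_*\pi^*$ is multiplication by $[R\pi_*O_Y]$, which is locally $1$.
\item[(N4)] The map $N_q(B)\to N_{q-1}(B[t]\on t)$, $\beta\mapsto\res([t^{-1}]\beta)$, is injective. Indeed, if $\beta$ lies in the kernel, then $\beta=[t]\gamma$ over $B[t,t^{-1}]$ for some $\gamma\in N_q(B[t])$. By the fundamental theorem this holds over $B[t]$, and we set $t=0$.
\end{itemize}

Let $K^{\inf}$ be the fibre of $K\otimes\Q\to HC^-(-/\Q)$. It is a truncating invariant, so it is nil-invariant and satisfies excision \cite{Goo,LT}. As periodic cyclic homology is homotopy invariant, there is a fibre sequence
\begin{equation}\label{eq:inf}
NK^{\inf}\to N\to NHC[1].
\end{equation}

\begin{lem}\label{lem:isog}
Let $X$ be a separated derived $\Q[a]$-scheme covered by $e$ affine opens, and let $Y\to X$ be affine. Suppose that $a$ kills the homotopy sheaves of the cofibre of $O_X\to O_Y$. Then $[a^c]$ kills the kernel of $N_q(X\on a)\to N_q(Y\on a)$, where $c$ depends only on $q$ and $e$.
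\end{lem}
\begin{proof}
We bound the relative groups. Supports do not affect these, and by Mayer--Vietoris it suffices to treat a map $C\to C'$ of derived rings. We use \eqref{eq:inf}.

The kernel and cokernel of $\phi\colon\pi_0C\to\pi_0C'$ are killed by $a$. The ideal $\mf c=a\phi^{-1}(a\pi_0C')$ contains $a^2$ and maps onto $a^2\pi_0C'$, with a kernel of square zero. Hence the relative $NK^{\inf}$ is that of $\pi_0C/\mf c\to\pi_0C'/a^2$, where $[a^2]=0$.

Put $D=C\otimes_\Q C$ and $D'=C'\otimes_\Q C'$. Call a map of connective $D$-modules controlled if each $\pi_i$ of its cofibre is killed by a power of $a\otimes a$ depending only on $i$. Such maps satisfy two-out-of-three. By the Tor spectral sequence they are stable under tensoring with connective modules. Since $C\to C'$ and $D\to D'$ are controlled, so are $C\otimes_DD'\to C'$ and
\[
C\otimes_DC\to C\otimes_DC'=(C\otimes_DD')\otimes_{D'}C'\to C'\otimes_{D'}C' .
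\]
Thus each relative group $HH_i(C,C')$ is killed by a bounded power of $a$. On $HH_*(C,C')\otimes\Omega^*_{\Q[z]}$ the operator $[a^c]$ is given by $z\mapsto a^cz$ and $dz\mapsto a^cdz+ca^{c-1}z\,da$. So, with $c$ bounded in each degree, it kills the relative $NHH$. The Connes filtration gives the same for $NHC$.
\end{proof}

Let $\Lambda$ be a commutative $\Q$-algebra with commuting derivations $\partial_1,\ldots,\partial_n$. Put $R=\Lambda[t]$ and $\partial_0=\partial/\partial t$. An ideal of $R$ is \emph{admissible} if it is finitely generated and contains a power of $t$. It is \emph{stable} if in addition it is preserved by $t^2\partial_0,\ldots,t^2\partial_n$. An admissible ideal $I$ \emph{trivializes} $\xi\in N_q(R\on t)$ if $\xi$ vanishes on the blow-up of $I$. Then $\xi$ vanishes on every $R$-scheme on which $I$ is invertible.

The next lemma is a variant of a result of Dahlhausen \cite{Dah}.

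\begin{lem}\label{lem:RZ}
Every $\xi\in N_q(R\on t)$ is trivialized by some admissible ideal.
\end{lem}
\begin{proof}
We may forget the derivations and assume that $\Lambda$ is finitely generated. The admissible blow-ups form a cofiltered system of bounded dimension. By the descent spectral sequence it suffices to show that $N(S\on t)=0$ for each local ring $S$ of their limit. We may assume that $t\notin S^\times$. In $S$ every admissible ideal is invertible, so $W=S/\bigcap_it^iS$ is a valuation ring. By (N2), $N(S\on t)=N(W\on t)$. This vanishes because $W$ is a filtered colimit of smooth $\Q$-algebras, by local uniformization.
\end{proof}

\begin{lem}\label{lem:stab}
There is an integer $C=C(n)$ with the following property. If $\xi$ is trivialized by an ideal $I\ni t^d$, $d\geq2$, then it is trivialized by a stable ideal containing $t^{d^C}$.
\end{lem}
\begin{proof}
We translate the blow-up of $I$ and flatten the resulting family. Let $y=(y_0,\ldots,y_n)$, $P=R[y]$ and $\hat P=\Lambda[y][[t]]$. Define a ring homomorphism $\tau\colon R\to\hat P$ by
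\[
\tau(t)=t+t^2y_0,\qquad \tau(f)=\exp\Big(\sum\nolimits_{i\geq1}t^2y_i\partial_i\Big)f\quad(f\in\Lambda).
\]
Its image is killed by the derivations
\[
\nabla_0=t^2\partial_0-\partial_{y_0}-2t\sum\nolimits_{i\geq0}y_i\partial_{y_i},\qquad\nabla_i=t^2\partial_i-\partial_{y_i}\quad(i\geq1).
\]
Let $g_0,\ldots,g_r\in R[y]_{\leq d}$ consist of the elements $t^dy^\alpha$ with $|\alpha|\leq d$, and of the truncations modulo $t^d$ of $\tau(f)$, for $f$ in a generating set of $I$. They generate $\tau(I)\hat P$, and their $R$-span $L$ is preserved by all $\nabla_i$.

Over $R[1/t]$ the $g_i$ span all polynomials of degree $\leq d$, so they define a morphism $\mathbb P^{n+1}\to\mathbb P^r$. In the Segre embedding its graph has Hilbert polynomial $H(x)=\binom{x(d+1)+n+1}{n+1}$. Write
\[
H(x)=\sum\nolimits_{i=0}^{n+1}\Big[\tbinom{x+i}{i+1}-\tbinom{x+i-e_i}{i+1}\Big].
\]
Comparing coefficients from the top down shows that the $e_i$ are polynomials in $d$ which depend only on $n$. Put $e=e_0$. By Gotzmann's theorem \cite{Got}, the Hilbert scheme of $\mathbb P^{n+1}\times\mathbb P^r$ for $H$ is closed in the Grassmannian of rank $H(e)$ quotients of the forms of bidegree $(e,e)$. The Pl\"ucker coordinates of our graph generate the ideal
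\[
\mf f=\operatorname{im}\Big(\bigwedge\nolimits^{H(e)}\big(L^e\cdot R[y]_{\leq e}\big)\to\bigwedge\nolimits^{H(e)}R[y]_{\leq e(d+1)}=R\Big).
\]
It contains $t^{deH(e)}$, and $deH(e)\leq d^C$ for a suitable $C(n)$. It is stable, since $\nabla_i$ acts on the target as $t^2\partial_i$ plus a multiplication operator.

Let $Z$ be the blow-up of $\mf f$. As $Z[1/t]$ is schematically dense, the graph extends to a flat family over $Z$. Let $Y$ be the part of it over $\mathbb A^{n+1}_Z$. Then $Y\to\mathbb A^{n+1}_Z$ is projective and perfect, and an isomorphism outside $t=0$. The equations of the graph hold on $Y$, because $Y$ has no $t$-torsion. Hence $(g_0,\ldots,g_r)$ is invertible on $Y$.

If a $P$-algebra $B$ has no $t$-torsion, then the derived reduction of $B\otimes^L_P\hat P$ modulo $t$ is $B/t$. So (N2) applies to $B\to B\otimes_P\hat P$. In particular $\tau(\xi)$ comes from a class $\eta\in N_q(P\on t)$. It vanishes on $Y\otimes_P\hat P$, where $\tau(I)$ is invertible, and therefore on $Y$. By (N3) it vanishes on $\mathbb A^{n+1}_Z$. Setting $y=0$ turns $\eta$ into $\xi$, so $\xi$ vanishes on $Z$.
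\end{proof}

By a \emph{valuation} of an $R$-algebra $B$ we mean a valuation $v\colon B\to[0,\infty]$ with $v(t)=1$. For an ideal $I$ we put $v(I)=\inf_{f\in I}v(f)$. We recall that
\begin{equation}\label{eq:int}
x\in B[1/t]\text{ is integral over }B\text{ if }v(x)>0\text{ for all valuations }v\text{ of }B.
\end{equation}
Otherwise some Krull valuation is nonnegative on $B$ and negative on $x$. Its rank one subquotient on which $t$ has a finite positive value then violates the hypothesis.

Our criterion has two hypotheses. The first is modelled on the Jacobian theorem of Lipman and Sathaye \cite{LS}.

\begin{itemize}
\item[(D)] For each $l$ there is a $c$ as follows. Let $F_1,\ldots,F_l\in R[u_1,\ldots,u_l]$, $\Delta=\det(\partial F/\partial u)$ and $B=R[u]/(F)$. Let $B^+$ be the integral closure of $B$ in $B[1/t]$. Then $(t\Delta)^c$ kills the higher Koszul homology of $F$, and the kernel and cokernel of $B\to B^+$.
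\item[(R)] There are $k$ and $c$ as follows. For every stable ideal $\mf f$ and every integer $m\geq1$, some admissible ideal $J$ with $k$ generators satisfies $|v(J)-v(\mf f)/m|\leq c$ for all valuations $v$ of $R$. For $m=1$ one can achieve $J\subset\mf f$ and $v(J)=v(\mf f)$.
\end{itemize}

\begin{thm}\label{thm:crit}
If (D) and (R) hold, then $\Lambda$ is $K$-regular.
\end{thm}
\begin{proof}
Let $\beta\in N_{q+1}(\Lambda)$. By Lemma \ref{lem:RZ}, $\res([t^{-1}]\beta)$ is trivialized by an ideal containing some $t^d$. Let $m\geq\max(d,2)$ and substitute $t\mapsto t^{m^2}$. Then
\[
\xi=\res([t^{-m^2}]\beta)
\]
is trivialized by an ideal containing $t^{m^3}$. By Lemma \ref{lem:stab} it is trivialized by a stable ideal $\mf f\ni t^{m^L}$, where $L=3C(n)$. Put $J_0=R$, and for $1\leq i\leq L$ let $J_i$ be given by (R) for the integer $m^{L-i}$. Then $J_L\subset\mf f$, $v(J_L)=v(\mf f)$ and
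\begin{equation}\label{eq:steps}
|v(J_{i+1})-m\,v(J_i)|\leq\kappa
\end{equation}
for an integer $\kappa=O(m)$. All implied constants are independent of $m$.

\emph{Step 1.} We construct derived blow-ups $X_L\to\cdots\to X_0=\Spec R$, which are isomorphisms outside $t=0$. Write $O^\flat$ for the image of $O_{X_i}$ in $O_{X_i}[1/t]$, and $O^+$ for its integral closure there. We require:
\begin{itemize}
\item[(a)] $X_i$ is covered by $(k+1)^i$ charts, each the derived zero locus of a system $F$ as in (D), with $l=ki+1$ and with $\Delta$ dividing $t^{O(m)}$ in $B$;
\item[(b)] $X_i$ carries a line bundle $\mc L_i$, trivial on each chart and trivialized outside $t=0$, whose image in $O_{X_i}[1/t]$ is $J_iO^\flat$.
\end{itemize}
We start with $R=R[u]/(u)$. Suppose that $X_i$ is given. By \eqref{eq:int} and \eqref{eq:steps}, $t^{\kappa+1}J_{i+1}$ consists of sections of $\mc L_i^{-m}\otimes O^+$. By (a) and (D), the cofibre of $O_{X_i}\to O^+$ has at most $l+2$ nonzero homotopy sheaves, each killed by $t^{O(m)}$. So for some $b=O(m)$ the $k$ generators of $t^bJ_{i+1}$ lift to sections $\sigma_1,\ldots,\sigma_k$ of $\mc L_i^{-m}$. Put $\sigma_0=t^{b+\kappa+1}$. Then $\sigma=(\sigma_0,\ldots,\sigma_k)$ is a section of $\mc E=O\oplus(\mc L_i^{-m})^{\oplus k}$. In the bundle of lines in $\mc E$, let $X_{i+1}$ be the derived zero locus of the image of $\sigma$ in $\mc E/O(-1)$.

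On the $a$-th standard chart the new equations are $\sigma_au_j-\sigma_j$ for $j\neq a$. The Jacobian is multiplied by $\sigma_a^k$, which divides $\sigma_0^k$. This gives (a). The chart $a=0$ has no valuations, since $v(t^bJ_{i+1}J_i^{-m})\leq b+\kappa<v(\sigma_0)$. By \eqref{eq:int}, $t$ is invertible in $O^\flat$ on that chart. Hence the image of $O(1)\to O^\flat$ is everywhere generated by $\sigma_1,\ldots,\sigma_k$. Then (b) holds for $\mc L_{i+1}=O(1)\otimes\mc L_i^m$, with its trivialization rescaled by $t^{-b}$.

\emph{Step 2.} Let $Z=(X_L,O^\flat)$, let $s$ be a new variable, and let $E$ be the relative spectrum of $O_Z[s,s\mf fJ_L^{-1}]\subset O_Z[t^{-1},s]$. On $E[1/s]$ the ideal $\mf f$ equals $J_L$, so it is invertible and $\xi$ vanishes. By (N1), $[s^e]\xi=0$ on $E$ for some $e\geq1$.

Now base change along $R\to\Lambda[s]$, $t\mapsto s^e$. Let $X'$ be the base change of $X_L$, and $Y\to X'$ the relative spectrum of its sheaf $O^+$. The sections of $s\mf fJ_L^{-1}$ have positive valuations, so $Y$ maps to $E$ by \eqref{eq:int}. Thus $[t]\xi=0$ on $Y$. By (D) for $\Lambda[s]$, the homotopy sheaves of the cofibre of $O_{X'}\to O_Y$ are killed by $t^{O(m)}$, uniformly in $e$. Lemma \ref{lem:isog} gives $[t^{b}]\xi=0$ on $X'$ with $b=O(m)$. By (N3) the same holds over $\Lambda[s]$.

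For large $m$ we have $b<m^2$, and it follows that $\res([s^{-1}]\beta)=0$. By (N4), $\beta=0$.
\end{proof}

\section{Division of smooth functions}\label{sec:div}

In this section and the next, $\Lambda=C^\infty(\R^n/\Z^n)$ with $n\geq1$, endowed with the partial derivatives. We start with an analytic form of the summation formula for multiplier ideals \cite{Mus}.

\begin{lem}\label{lem:sum}
Let $F,\Phi$ be bounded holomorphic maps on a bounded pseudoconvex domain, and let $a,b\geq0$, $\delta>0$. Every holomorphic function $P$ is a sum $H+H'$ of holomorphic functions with
\[
\int|H|^2|F|^{-2a}+\int|H'|^2|\Phi|^{-2b}\leq C\int|P|^2(|F|+|\Phi|)^{-2(a+b+\delta)}.
\]
The constant depends only on $a,b,\delta$, the dimensions and a bound for $|F|+|\Phi|$.
\end{lem}
\begin{proof}
We may assume that the right side is finite and that $F,\Phi\not\equiv0$. After removing a hypersurface, across which $L^2$ holomorphic functions extend, $F$ and $\Phi$ have no zeros. Let $\theta$ be the pullback under $[F:\Phi]$ of a fixed smooth function on projective space, with $\theta=0$ where $|F|\leq|\Phi|$ and $\theta=1$ where $|F|\geq2|\Phi|$. For $\psi=\log(|F|^2+|\Phi|^2)$ we have $i\partial\theta\wedge\bar\partial\theta\leq C\,i\partial\bar\partial\psi$. Put $\varphi=a\log|F|^2+b\log|\Phi|^2+\delta\psi$. H\"ormander's estimate \cite[Theorem VIII.6.1]{Dem} gives a $w$ with
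\[
\bar\partial w=P\bar\partial\theta,\qquad\int|w|^2e^{-\varphi}\leq C\int_{|\Phi|\leq|F|\leq2|\Phi|}|P|^2e^{-\varphi}.
\]
Take $H=\theta P-w$ and $H'=(1-\theta)P+w$.
\end{proof}

Let $T_j=\{z\in\C^n/\Z^n:|\operatorname{Im}z|<2^{-j}\}$. A sequence of numbers is \emph{moderate} if it is $O(2^{Cj})$ for some $C$, and \emph{negligible} if it is $O(2^{-Cj})$ for all $C$. Consider the sequences $(h^{(j)})_j$ such that, for some $j_0$, $h^{(j)}$ is holomorphic on $T_{j+j_0}$ and the sup-norms are moderate. Let $\mc G$ be the ring of these, modulo those with negligible sup-norms for some larger $j_0$. This is a reduced ring, a holomorphic variant of Colombeau's algebra \cite{Col}. Let $\sigma$ be the shift $j\mapsto j+1$.

\begin{lem}\label{lem:col}
There is a ring homomorphism $\Lambda\to\mc G$ such that
\[
0\to\Lambda\to\mc G\xrightarrow{\ \sigma-1\ }\mc G\to0
\]
is an exact sequence of $\Lambda$-modules.
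\end{lem}
\begin{proof}
Partial sums show that $\sigma-1$ is surjective. By Cauchy's estimates a $\sigma$-invariant element converges in $\Lambda$, which gives a ring homomorphism $\mc G^\sigma\to\Lambda$. If the limit is zero, the sequence is negligible on the real torus. It is moderate on $T_{j+j_0}$, so by the three lines theorem it is negligible on $T_{j+j_0+1}$. Finally, $h\in\Lambda$ is the limit of its Fourier sums $h^{(j)}$ over the frequencies of norm $\leq2^j$, and these form a $\sigma$-invariant element.
\end{proof}

We always represent $h\in\Lambda$ by these Fourier sums. Each derivative of $h^{(j)}$ is bounded on $T_j$, uniformly in $j$.

Let $F=(F_1,\ldots,F_i)$ have entries in $R[u_1,\ldots,u_l]$, and let $a\in\Z_{>0}\cup\{\infty\}$, with the convention $t^\infty=0$. We say that $h\in\mc G[t,u]$ is \emph{dominated by $t^a$ modulo $F$} if there are $C,d,j_0,\gamma>0$ and a negligible sequence $\epsilon_j>0$ such that
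\begin{equation}\label{eq:dom}
|h^{(j)}|\leq2^{Cj}(1+|t|+|u|)^d\big(|t^a|+(|F^{(j)}|+\epsilon_j)^\gamma\big)\quad\text{on }T_{j+j_0}\times\C^{1+l}
\end{equation}
for large $j$. By the usual bound for the roots of a monic polynomial, this holds if $h$ is integral over the ideal $(t^a)$ in $\mc G[t,u]/(F)$. For $a=\infty$ that means nilpotent.

\begin{lem}\label{lem:divG}
Let $1\leq i\leq l$ and let $\Delta$ be an $i\times i$ minor of $\partial F/\partial u$. If $h$ is dominated by $t^a$ modulo $F$, then $t\Delta h\in(F,t^a)\,\mc G[t,u]$.
\end{lem}
\begin{proof}
Homogenize $F$ and $h$ in $(t,u)$ with a new variable $u_0$, giving $h$ a large degree. On $T_{j+j_0}\times U$, with $U$ the unit polydisc in $(u_0,t,u)$, we obtain \eqref{eq:dom} without the factor $(1+|t|+|u|)^d$. There $F^{(j)}$ is uniformly bounded, so we may decrease $\gamma$. If $a<\infty$ we arrange $\gamma=a/e$ with $e\in\Z_{>0}$, and put $\Phi=(t^e,\epsilon_j)$ and $\delta=1/(6e)$. If $a=\infty$ we arrange $\gamma\leq1$, and put $\Phi=\epsilon_j$ and $\delta=\gamma/6$. We drop $j$ from the notation. Then $|h|\leq2^{Cj}(|F|+|\Phi|)^\gamma$.

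Integrate first over the $i$ variables that belong to $\Delta$, using $F$ as new variable. By B\'ezout's theorem $\int|\Delta|^2|F|^{-2(i-\delta)}$ is bounded independently of $j$. Hence
\[
\int|\Delta h|^2(|F|+|\Phi|)^{-2(i+\gamma-\delta)}
\]
is moderate. Lemma \ref{lem:sum} gives $\Delta h=H+H'$ such that $\int|H|^2|F|^{-2(i+\delta)}$ and $\int|H'|^2|\Phi|^{-2(\gamma-3\delta)}$ are moderate. Skoda's division theorem \cite{Sko} says that $H=\sum b_\mu F_\mu$ with $b$ holomorphic and
\[
\int|b|^2|F|^{-2(i-1+\delta)}\leq(1+i/\delta)\int|H|^2|F|^{-2(i+\delta)}.
\]
So $b$ has moderate $L^2$-norm.

If $a=\infty$, then $H'$ has negligible $L^2$-norm. If $a<\infty$, put $\eta=\epsilon_j^{1/e}$. The integral of $|H'|^2$ over $|t|<\eta$ is at most a moderate multiple of $\eta^{2a-1}$. Therefore the coefficients of $1,t,\ldots,t^{a-2}$ in $H'$ have negligible $L^2$-norm.

Now take the homogeneous component of $\Delta h=\sum b_\mu F_\mu+H'$ in the degree of $\Delta h$, and set $u_0=1$. On the next smaller tube the $L^2$-bounds give sup-bounds, with a moderate loss. Thus $\Delta h\in(F,t^{a-1})\,\mc G[t,u]$.
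\end{proof}

\begin{prop}\label{prop:D}
$\Lambda$ satisfies (D). Moreover, in the notation of (D), $(t\Delta)^ch\in t^aB$ whenever $h\in R[u]$ is dominated by $t^a$ modulo $F$, with $a<\infty$.
\end{prop}
\begin{proof}
Call a module small if it is killed by a power of $t\Delta$ depending only on $l$. Let $B_i=\mc G[t,u]/(F_1,\ldots,F_i)$. The remaining entries of $F$ make $B_i[1/\Delta]$ \'etale over a polynomial ring over $\mc G[t]$. So if $x\in B_i$ is killed by $F_{i+1}$ or by a power of $t$, then $\Delta x$ is nilpotent. Lemma \ref{lem:divG} and Laplace expansion give $t\Delta^2x=0$; for $i=0$ we use that $\mc G$ is reduced.

Let $\mc K$ be the Koszul complex of $F$ over $R[u]$, and $\mc K_{\mc G}=\mc G\otimes_\Lambda\mc K$. Adding the $F_i$ one at a time, we see that $H_{>0}(\mc K_{\mc G})$ is small. So is the $t$-power torsion of $H_0(\mc K_{\mc G})$, and hence also $H_1$ of the cone of $t^a$ on $\mc K_{\mc G}$. By the long exact sequences from Lemma \ref{lem:col}, the following are small: $H_{>0}(\mc K)$, the $t$-power torsion of $B$, and the kernel of $B/t^a\to B_l/t^a$. Together with Lemma \ref{lem:divG} that proves the last assertion.

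Any element of $B^+$ can be written as $h/t^a$, with $h$ integral over the ideal $t^aB$. Then $h$ is dominated by $t^a$, so $B^+/B$ is small.
\end{proof}

\section{Roots of ideals of smooth functions}\label{sec:roots}

Put $\nu=n+1$ and regard $t$ as the last coordinate of $\R^\nu$. An element of $R$ agrees near $t=0$ with a $\Z^\nu$-periodic smooth function. We write $J^m_xh$ for the Taylor polynomial of degree $m$ of $h$ at $x$, viewed as a function on $\C^\nu$. For $0<\epsilon\leq1$ let
\[
D_\epsilon=\{\zeta=(z,t)\in\C^n\times\C:0<|t|\leq1/2,\ |\operatorname{Im}z|\leq|t|^\epsilon\},\qquad p(\zeta)=(\operatorname{Re}z,0).
\]
On $D_\epsilon$ the value $J^m_{p(\zeta)}h(\zeta)$ changes by $O(|t|^{\epsilon m})$ if we increase $m$ or move the centre by $O(|t|^\epsilon)$. So a sequence $\zeta_i\in D_\epsilon$ with $t_i\to0$ and a free ultrafilter $\mc U$ define a valuation
\[
v(h)=\lim_{m\to\infty}\lim_{\mc U}\frac{\log|J^m_{p(\zeta_i)}h(\zeta_i)|}{\log|t_i|}.
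\]
We call it a \emph{test valuation}. The same formula defines $v$ on smooth functions with values in a Hilbert space.

\begin{lem}\label{lem:test}
Let $J\subset R$ be admissible and $h\in R$. If $v(h)\geq v(J)$ for all test valuations, then this holds for all valuations of $R$.
\end{lem}
\begin{proof}
Let $v$ be any valuation. Choose generators $g=(g_1,\ldots,g_k)$ of $J$, $k\geq2$, with $v(g_1)=v(J)$ and $g_k=t^M$, $M\geq2$. For all integers $a,e\geq1$ there is a $C$ with
\[
|t|\,|h^{(j)}|^a\leq C\big(|g^{(j)}|^a+2^{-ej}\big)\quad\text{on }T_j\times\{|t|\leq1\}.
\]
Indeed, along a sequence on which the ratio tends to infinity we would have $t\to0$ and eventually $|t|\geq2^{-ej}$. That sequence lies in $D_{1/e}$, and its test valuation $v'$ satisfies $1+av'(h)\leq av'(J)<\infty$, a contradiction.

Let $F_i=g_1u_i-g_i$ for $2\leq i\leq k$, so $\Delta=g_1^{k-1}$. We have $|u_k||g|\leq C(1+|u|)(|t|^M+|F|)$. Letting $e$ grow slowly with $j$, we see that $t(hu_k)^a$ is dominated by $t^{Ma}$ modulo $F$. By Proposition \ref{prop:D}, $(t\Delta)^ct(hu_k)^a\in t^{Ma}B$. Extend $v$ to $B$ by $u_i\mapsto g_i/g_1$. Then $a(v(h)-v(J))$ is bounded below independently of $a$, so $v(h)\geq v(J)$.
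\end{proof}

For holomorphic functions, approximate roots are provided by multiplier ideals, as in \cite{Dem2}. We transfer them to smooth functions with the following theorem of Fefferman \cite{Fef}, in the vector valued form of \cite[Theorem 1]{FL}.

A closed convex symmetric set $\Sigma$ of complex $m$-jets at $x$ is \emph{Whitney convex} with constant $C_0$ if the following holds. Whenever $P\in\Sigma$, $Q$ is a real $m$-jet, $0<\eta\leq1$ and
\begin{equation}\label{eq:wc}
|\partial^\alpha P(x)|\leq\eta^{m-|\alpha|},\qquad|\partial^\alpha Q(x)|\leq\eta^{-|\alpha|}\qquad(|\alpha|\leq m),
\end{equation}
we have $J^m_x(PQ)\in C_0\Sigma$.

\medskip\noindent\textbf{Finiteness principle.} \emph{There is a number $k^\#(m,\nu)$ as follows. For each $x$ in a set $E\subset\R^\nu$, let a jet $P_x$ and a Whitney convex set $\Sigma_x$ with constant $C_0$ be given. Suppose that for each $S\subset E$ with at most $k^\#$ points, some $h$ with $\|h\|_{C^{m,1}}\leq1$ satisfies $J^m_xh\in P_x+\Sigma_x$ on $S$. Then some $h$ with $\|h\|_{C^{m,1}}\leq C$ satisfies $J^m_xh\in P_x+C\Sigma_x$ on $E$, where $C=C(m,\nu,C_0)$.}\medskip

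Fix a periodic smooth map $f\colon\R^\nu\to\C^l$. For $0<s\leq1$ and a polynomial $P$ of degree $\leq m$ put
\[
\|P\|^2_{x,m,s}=\int_{|\zeta-x|<1}|P(\zeta)|^2\big(|J^m_xf(\zeta)|+|\zeta-x|^m\big)^{-2s},
\]
an integral over a ball in $\C^\nu$. Let $E(m,s)$ be the Banach space of periodic $C^m$-functions with finite norm
\[
\|h\|_{m,s}=\|h\|_{C^m}+\sup\nolimits_x\|J^m_xh\|_{x,m,s}.
\]
These spaces decrease, with bounded inclusions, as $m$ and $s$ increase. Let $E(s)$ be the Fr\'echet space $\bigcap_mE(m,s)$.

The unit ball of $\|\cdot\|_{x,m,s}$ is Whitney convex, with a constant depending only on $m$ and $\nu$. To see this, assume \eqref{eq:wc} and put $\varrho=|\zeta-x|$. The part of $PQ$ of degree $i$ is $O(\eta^{m-i}\varrho^i)$. For $\varrho\geq\eta$ the terms with $i\leq m$ are $O(\varrho^m)$. For $\varrho\leq\eta$ the terms with $i>m$ are $O(\varrho^m)$, and $Q$ is bounded. In both cases $|J^m_x(PQ)|\leq C(|P|+\varrho^m)$.

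\begin{prop}\label{prop:ext}
Let $0<s'<s\leq1$ and $r\geq0$. There are an $m\geq r$ and a bounded set $\mc B\subset E(s')$ as follows. If $p\in\R^\nu$ and $\|P\|_{p,m,s}\leq1$, then $J^r_ph=J^r_pP$ for some $h\in\mc B$.
\end{prop}
\begin{proof}
In Steps 1 and 2 we assume $0<2\delta<s$, $r+\nu\leq\delta m/2$ and $m'\geq m$. No constant will depend on $p$, $P$ or $h$.

\emph{Step 1. If $\|P\|_{p,m,s}\leq1$, there is an $h$ with $J^r_ph=J^r_pP$, $\|h\|_{C^{m'}}\leq C$ and $\|J^{m'}_xh\|_{x,m',s-\delta}\leq C$ for $|x-p|\leq1$.}

We apply the finiteness principle in order $m'$. For $0<|x-p|\leq1$ let $P_x=0$ and let $\Sigma_x$ be the unit ball of $\|\cdot\|_{x,m',s-\delta}$. Let $P_p=P$ and let $\Sigma_p$ be the ideal of jets with vanishing $r$-jet. The estimate at $x=p$ will follow from Fatou's lemma.

Let $S$ consist of $p$ and at most $k^\#$ further points. Kergin interpolation \cite{Ker} gives a polynomial map $F$, of bounded degree and bounded on $\Omega=\{|\zeta-p|<3\}$, with the same $m'$-jets as $f$ on $S$. Apply Lemma \ref{lem:sum} on $\Omega$ with $\Phi=((\zeta_i-p_i)^m)_i$. We get $P=H+H'$ with
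\[
\int|H|^2|F|^{-2(s-\delta)}+\int|H'|^2|\zeta-p|^{-\delta m}\leq C.
\]
The second term forces $J^r_pH'=0$. The first bounds $H$ and its derivatives on compact subsets of $\Omega$. For $x\in S$ both $H$ and $F$ differ from their $m'$-jets by $O(|\zeta-x|^{m'})$, so $\|J^{m'}_xH\|_{x,m',s-\delta}\leq C$. A cutoff of $H|_{\R^\nu}$ solves the problem on $S$.

\emph{Step 2. Let $\|h\|_{m,s}\leq1$ and $\epsilon>0$. There is an $h'$ with $J^r_ph'=J^r_ph$, $\|h'\|_{m',s-\delta}\leq C(\epsilon)$ and $\|h-h'\|_{r,s-2\delta}\leq\epsilon$.}

Take a periodic partition of unity $(\theta_i)$ at a small scale $\eta$, with bounded overlap and centres $p_i$. We arrange that $p$ is a centre and that its function is $1$ near $p$. Let $h_i$ be given by Step 1 for $J^m_{p_i}h$, compatibly with the periods, and put $h'=\sum\theta_ih_i$. On the support of $\theta_i$ we have $|\partial^\alpha(h-h_i)|\leq C\eta^{r+1-|\alpha|}$ for $|\alpha|\leq r$. Hence $\|h-h'\|_{C^r}\leq C\eta$. By Whitney convexity $\|h-h'\|_{r,s-\delta}$ is bounded independently of $\eta$. H\"older's inequality now bounds $\|h-h'\|_{r,s-2\delta}$ by $C$ times a positive power of $\eta$.

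\emph{Step 3.} Put $\delta_j=2^{-j-1}(s-s')$ and $s_j=s'+2\delta_j$, so that $s_0=s$ and $s_{j+1}=s_j-\delta_j$. Choose increasing $m_j$ with $r+j+\nu\leq\delta_jm_j/2$, and let $m=m_0$. Step 1 and a cutoff give $h_1\in E(m_1,s_1)$ with the required jet at $p$. Step 2 gives inductively $h_{j+1}\in E(m_{j+1},s_{j+1})$ with the same $r$-jet at $p$, and with $\|h_{j+1}-h_j\|_{i,s'}\leq2^{-j}$ for all $i\leq r+j$. The norm of each $h_j$ is bounded independently of $p$ and $P$. So the limits $h$ form a bounded subset of $E(s')$.
\end{proof}

The next lemma bounds the number of generators.

\begin{lem}\label{lem:rand}
Let $H=(h_1,h_2,\ldots)$ be a sequence of periodic functions with $\sum_i\|h_i\|_{C^m}<\infty$ for all $m$, and with $h_1=t^M$ near $t=0$. Let $\Gamma$ be a matrix with $\nu+1$ rows of independent standard complex Gaussians. Almost surely, $v(\Gamma H)\leq v(H)$ for all test valuations $v$.
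\end{lem}
\begin{proof}
Fix $\epsilon$, and $m$ with $\epsilon m>M+n$. Modulo periods, the part of $D_\epsilon$ with $2^{-j-1}\leq|t|\leq2^{-j}$ is covered by $O(1/\eta)$ balls of radius $O(2^{-j\epsilon})$ with centres $p\in\R^n\times\{0\}$, where $\eta=2^{-jn\epsilon}$.

For each centre, $Q=J^m_pH$ is a polynomial map into a subspace of $\ell^2$ of bounded dimension. The unit vectors $Q(\zeta)/|Q(\zeta)|$ form a semialgebraic set of bounded complexity and of dimension $\leq2\nu$. By \cite[Chapter 5]{YC} it has an $\eta$-net with $O(\eta^{-2\nu})$ points. On the subspace, $\|\Gamma\|\leq j$ except with probability $O(e^{-j^2/C})$. A given unit vector $w$ has $|\Gamma w|\leq2j\eta$ with probability $O((j\eta)^{2\nu+2})$. Hence $|\Gamma Q|\geq\eta|Q|$ for all centres, except with probability $O(j^{2\nu+2}\eta)$.

This is summable in $j$. By Borel--Cantelli, almost surely $v(\Gamma H)\leq v(H)+n\epsilon$ for all test valuations from $D_\epsilon$. The sets $D_\epsilon$ increase as $\epsilon$ decreases, so we conclude by letting $\epsilon$ run through a null sequence.
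\end{proof}

\begin{prop}\label{prop:R}
$\Lambda$ satisfies (R), with $k=\nu+2$.
\end{prop}
\begin{proof}
Let $f=(f_1,\ldots,f_l)$ generate the stable ideal $\mf f$, with $f_1=t^M$. For $m=1$ we take $J=(\Gamma f,t^M)$ and apply Lemmas \ref{lem:rand} and \ref{lem:test}.

In general put $s=1/m$ and choose $0<s'<s$ with $(s-s')M\leq1$. Fix $\epsilon$, and $r$ with $\epsilon r>M$. Let $\zeta=(z,t)\in D_\epsilon$ with $|t|$ small, and write $p=p(\zeta)$ and $F=J^r_pf$. By stability, and because $|F|\geq|t|^M$, we have $|t^2\nabla F|\leq C|F|$ on the ball of radius $|t|^2$ around $\zeta$. So $|F|$ is comparable to $|F(\zeta)|$ on that ball. On the ball of half the radius, the mean value inequality gives
\begin{equation}\label{eq:upper}
|J^r_ph|\leq C\|h\|_{r,s'}\,|t|^{-2\nu-1}|F(\zeta)|^s\qquad(h\in E(s')).
\end{equation}
In particular $v(h)\geq s\,v(\mf f)-2\nu-1$ for all test valuations.

Let $m_0$ and $\mc B$ be given by Proposition \ref{prop:ext}, and put $F_0=J^{m_0}_pf$. By the Ohsawa--Takegoshi theorem \cite{OT} there is a holomorphic $g$ on the ball of radius $2$ around $p$, with $g(\zeta)=|F_0(\zeta)|^s$ and $\int|g|^2|F_0|^{-2s}\leq C$. Then $\|J^{m_0}_pg\|_{p,m_0,s}\leq C$. So some $h_\zeta\in\mc B$ satisfies
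\[
|J^r_ph_\zeta(\zeta)|\geq C^{-1}|F(\zeta)|^s .
\]
By \eqref{eq:upper} and Cauchy's estimate this persists, with another $C$, within distance $|t|^{2\nu+4}$ of $\zeta$.

Modulo periods and for large $j$, the part of $D_\epsilon$ with $2^{-j-1}\leq|t|\leq2^{-j}$ is covered by $O(2^{cj})$ such balls, where $c=2\nu(2\nu+4)$. Collect the corresponding functions $2^{-(c+1)j}h_\zeta$, for all large $j$. This family is absolutely summable in $E(s')$. Do this for $\epsilon=1,\frac12,\frac13,\ldots$, and multiply each family by a positive constant so that their union is still absolutely summable. Together with $f_1\in E(s')$ we obtain a sequence $H$ with $v(H)\leq s\,v(\mf f)+c+1$ for all test valuations.

Choose $\Gamma$ as in Lemma \ref{lem:rand}; almost surely the entries of $\Gamma H$ lie in $E(s')$. Let $J$ be generated by $t^M$ and by their Taylor polynomials in $t$ of degree $<M$. Then $|v(J)-s\,v(\mf f)|\leq c+1$ for all test valuations. Lemma \ref{lem:test}, applied to the ideals $\mf f$ and $J^m$, extends this to all valuations.
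\end{proof}

\section{Comparison of algebras with their smooth versions}\label{sec:comp}

We return to Conditions \ref{cond}. By \cite[Theorems B and E]{KS}, $\mc C$ is flat over $\mc O$ and $\mc C\otimes_{\mc O}\mc O(\tilde V)=C^\infty(V)$.

\begin{prop}\label{prop:fib}
Let $\mc O(\tilde V)\to S$ be a homomorphism of $\C$-algebras, where $S$ is a filtered colimit of smooth $\C$-algebras. Then $C^\infty(V)\otimes_{\mc O(\tilde V)}S$ is $K$-regular.
\end{prop}
\begin{proof}
By Theorem \ref{thm:crit} and Propositions \ref{prop:D} and \ref{prop:R}, $\Lambda=C^\infty(\R^n/\Z^n)$ is $K$-regular. For $U\subset\R^n/\Z^n$ open, $C^\infty(U)$ is the localization of $\Lambda$ at the functions without zeros in $U$ \cite[Chapitre V]{Tou}. Any manifold is a smooth retract of such a $U$, so $C^\infty(V)$ is $K$-regular.

Next let $B$ be a $K$-regular commutative $\Q$-algebra with a nonzerodivisor $x$ and a derivation $\delta$ such that $\delta x=1$. The homomorphism
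\[
B\to(B/x)[[x]],\qquad b\mapsto\sum\nolimits_i(\delta^ib\bmod x)\,x^i/i!
\]
satisfies the hypotheses of (N2). Hence $N((B/x)[x]\on x)=N(B\on x)=0$, and $B/x$ is $K$-regular by (N4).

We may assume that $S$ is smooth, so that $\Spec S$ is a nonsingular closed subscheme of $\tilde V\times\mathbb A^p$. Zariski-locally it is cut out by functions $x_1,\ldots,x_r$, for which there are vector fields $\delta_i$ with $\delta_ix_j=\delta_{ij}$. By condition (iii) these extend to the corresponding localization of $C^\infty(V)[z_1,\ldots,z_p]$. By flatness the $x_i$ form a regular sequence there. Now apply the previous paragraph $r$ times.
\end{proof}

\begin{thm}\label{thm:reg}
For all $p$, $\bigwedge^p\mathbb L_{\mc C/\mc O}\simeq\Omega^p_{\mc C/\mc O}$, and this module is flat over $\mc O$.
\end{thm}
\begin{proof}
Let $k$ be a field of characteristic zero and $B$ a $K$-regular commutative $k$-algebra. Let $\mc F^p_k$ be the fibre of $\bigwedge^p\mathbb L_{B/k}\to R\Gamma_{\mathrm{cdh}}(B,\Omega^p_{/k})$, defined as a colimit over finitely generated subalgebras. By \cite{CHWW}, the homology groups of the $\mc F^p_\Q$ are direct summands of the groups $NK_*(B)$, so $\mc F^p_\Q=0$. The transitivity triangle gives $\mc F^p_\Q$ a finite filtration with subquotients $\Omega^i_{k/\Q}\otimes_k\mc F^{p-i}_k$. By induction on $p$, $\mc F^p_k=0$. So $\bigwedge^p\mathbb L_{B/k}$ has no higher homology.

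Put $M=\bigwedge^p\mathbb L_{\mc C/\mc O}$, and assume first that $G=1$. By the above, flat base change and Proposition \ref{prop:fib}, $M\otimes^L_{\mc O}k(\mf p)$ has no higher homology, for any prime $\mf p$. Suppose that $\mf p$ is maximal among the primes for which $M\otimes^L\mc O/\mf p$ has higher homology. For $x\notin\mf p$, the module $\mc O/(\mf p,x)$ is filtered by quotients by larger primes, so $x$ acts injectively on that homology. Then it survives in $M\otimes^Lk(\mf p)$, a contradiction. Hence $M\otimes^LN$ has no higher homology for any $\mc O$-module $N$, which is the assertion.

For general $G$, the complex $M\otimes^L_{\mc O}\mc O(\tilde V)$ is the one just treated. Every $\mc O$-module $N$ is a direct summand of $\mc O(\tilde V)\otimes_{\mc O}N$. So again $M\otimes^L_{\mc O}N$ has no higher homology.
\end{proof}

\begin{thm}\label{thm:HH}
For every $\mc O$-algebra $A$ and every subfield $k\subset\C$, the shuffle product gives an isomorphism
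\[
\Omega^*_{\mc C/k}\otimes_{\Omega^*_{\mc O/k}}HH_*(A/k)\to HH_*(\mc C\otimes_{\mc O}A\,/k).
\]
\end{thm}
\begin{proof}
We omit $k$. Since $\mc C$ is flat over $\mc O$, the Hochschild complexes satisfy
\[
HH(\mc C\otimes_{\mc O}A)\simeq HH(\mc C)\otimes^L_{HH(\mc O)}HH(A),\qquad HH(\mc C)\otimes^L_{HH(\mc O)}\mc O\simeq HH(\mc C/\mc O).
\]
By the Hodge decomposition and Theorem \ref{thm:reg}, $HH_p(\mc C/\mc O)=\Omega^p_{\mc C/\mc O}$, a flat $\mc O$-module. Filtering $HH(A)$ by its connective covers, we obtain a first quadrant spectral sequence
\[
E^2_{pq}=\Omega^p_{\mc C/\mc O}\otimes_{\mc O}HH_q(A)\ \Longrightarrow\ HH_{p+q}(\mc C\otimes_{\mc O}A).
\]
Every element of $E^2_{pq}$ lifts to $\Omega^p_{\mc C}\otimes HH_q(A)$. It is therefore a permanent cycle, and $E^2=E^\infty$.

Filter the source of our map by the images of $\Omega^*_{\mc C}\otimes HH_{\geq q}(A)$. The $q$-th subquotient is a quotient of $E^2_{*q}$, and the composite of that quotient map with the map to $E^\infty_{*q}$ is the identity. Thus our map is bijective on subquotients. In each degree both filtrations are finite.
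\end{proof}

\begin{thm}\label{thm:nil}
Let $A$ be a finite type $\mc O$-algebra, and $P_\bullet\to\mc C$ a simplicial resolution by polynomial $\mc O$-algebras.
\begin{enumerate}
\item[(a)] For every commutative $\mc O$-algebra $S$, the map
\[
|N(P_\bullet\otimes_{\mc O}A\otimes_{\mc O}S)|\to N(\mc C\otimes_{\mc O}A\otimes_{\mc O}S)
\]
is an equivalence.
\item[(b)] If $A_{\mf m}$ is $K_n$-regular for all $\mf m\in V/G$, then $\mc C\otimes_{\mc O}A$ is $K_n$-regular.
\end{enumerate}
\end{thm}
\begin{proof}
(a) For an $\mc O$-algebra $B$, let $\Psi(B)$ be the cofibre of $|N(P_\bullet\otimes B)|\to N(\mc C\otimes B)$. It commutes with filtered colimits. By flatness $P_\bullet\otimes B$ resolves $\mc C\otimes B$, and cyclic homology commutes with geometric realizations. So by \eqref{eq:inf} we may replace $N$ by $NK^{\inf}$ in the definition. Hence $\Psi$ is a truncating invariant over $\mc O$. By \cite{LT} it is nil-invariant and satisfies excision, and $S\mapsto\Psi(A\otimes S)$ satisfies cdh descent.

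It therefore suffices to consider henselian valuation rings $S$ \cite{GK}. As $\Psi$ is rational and has transfers for finite free extensions, we may assume that the fraction field of $S$ is algebraically closed. By a colimit argument $S$ has finite rank. We prove, by induction on the rank, that $\Psi(B)=0$ for every module-finite $S$-algebra $B$.

The map $\mc O\to S$ extends to $\mc O(\tilde V)$, and $S$ is a filtered colimit of smooth $\C$-algebras. So $P_i\otimes S$ is $K$-regular, and by Proposition \ref{prop:fib} so is $\mc C\otimes S$. Thus $\Psi(S)=0$. Choosing $B$-stable lattices in the simple modules of $B\otimes_S\operatorname{Frac}(S)$, we get a homomorphism $\phi\colon B\to B'=\prod_iM_{n_i}(S)$, and $\Psi(B')=0$. For some nonzero $a\in S$, the cokernel of $\phi$ is killed by $a$ and $a\ker\phi$ is nilpotent. We divide $B$ by the latter ideal. As in the proof of Lemma \ref{lem:isog}, excision identifies the fibre of $\Psi(\phi)$ with that for a map of finite $S/a^2$-algebras. If $a$ is a unit these are zero. Otherwise nil-invariance reduces them to algebras over $S/\sqrt{(a)}$, which has smaller rank.

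(b) Take $S=\mc O_{\mf m}[z_1,\ldots,z_p]$ in (a). Each $N(P_i\otimes A\otimes S)$ is $n$-connected, hence so is the realization. Thus $\mc C\otimes_{\mc O}A_{\mf m}$ is $K_n$-regular. Let $\mf M\subset\mc C$ be a maximal ideal. Generators $f_i$ of $\mf M\cap\mc O$ have a common zero $\mf m\in V/G$, for otherwise $\sum f_i\bar f_i\in\mf M$ would be invertible. So $(\mc C\otimes_{\mc O}A)_{\mf M}$ is a localization of $\mc C\otimes_{\mc O}A_{\mf m}$, and we conclude by (N1).
\end{proof}

\section{Special cases}\label{sec:ex}

For $G=1$ and $A=\mc O$, Theorem \ref{thm:HH} says that
\[
HH_*(C^\infty(V)/k)\cong\Omega^*_{C^\infty(V)/k}.
\]
This is the counterpart, without topology, of Connes' theorem \cite{Con}. In the same case Theorem \ref{thm:nil} implies that $C^\infty(V)$ is seminormal. That recovers the theorem of Joris \cite{Jor}: a function is smooth if its square and its cube are.

For $A=\mc O(\tilde V)\rtimes G$, the Hochschild homology is the sum, over the conjugacy classes of $G$, of the $Z_G(g)$-invariant forms on $\tilde V^g$. We have $\mc C\otimes_{\mc O}\mc O(\tilde V^g)=C^\infty(V^g)$, and $\Omega^*$ preserves pushouts. So Theorem \ref{thm:HH} gives
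\[
HH_*(C^\infty(V)\rtimes G\,/\C)\cong\bigoplus\nolimits_{[g]}\big(\Omega^*_{C^\infty(V^g)/\C}\big)^{Z_G(g)}.
\]
As $A$ is Noetherian of finite global dimension, $C^\infty(V)\rtimes G$ is $K$-regular.

Theorem \ref{thm:nil} also applies to singular algebras. The ring $\mc O$ is normal with quotient singularities, so $H^i_{\mathrm{cdh}}(\mc O,\Omega^p)=0$ for $i>0$ \cite{DB,HJ}. By the formulas of \cite{CHWW} it is $K_0$-regular. Hence every finitely generated projective module over $C^\infty(V)^G[z_1,\ldots,z_p]$ is stably extended from $C^\infty(V)^G$.

\begin{thm}\label{thm:schwartz}
Let $H$ be a reductive $p$-adic group. Its Harish-Chandra--Schwartz algebra $\mc S(H)$ is $K$-regular.
\end{thm}
\begin{proof}
The algebra $\mc S(H)$ is the filtered union of the unital algebras $\mc S(H,U)$ of $U$-biinvariant functions. Here $U$ runs through the compact open subgroups for which the irreducible representations with $U$-fixed vectors form a union of Bernstein components. By the Plancherel theorem \cite{Wal}, $\mc S(H,U)$ is a finite direct sum of algebras $M_r(C^\infty(V))^G$. In each summand $V$ is a compact torus of unramified characters. The finite group $G$ acts through normalized intertwining operators, which are rational and invertible along $V$; see \cite{Sol}. So the summand is the smooth version of $A=M_r(\mc O(\tilde V))^G$, for a suitable Zariski neighbourhood $\tilde V$ of $V$ in the complex torus.

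By \cite{OS}, the formal completion at any $\mf m\in V/G$ is Morita equivalent to a twisted crossed product of a power series ring with a finite group. Hence $A_{\mf m}$ is Noetherian of finite global dimension, and therefore $K$-regular. Now apply Theorem \ref{thm:nil}.b.
\end{proof}

For each of these summands, Theorem \ref{thm:HH} expresses the Hochschild homology of the abstract algebra in terms of that of the finite type algebra $A$.

\end{document}
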